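\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[An elementary example of clustering jumping coefficients]
{An elementary example of clustering jumping coefficients of plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Guan and Li that $1$ is a cluster point of the jumping coefficients of some plurisubharmonic function on $\mathbb{C}^n$, $n\geq2$. The example is a supremum of logarithms of monomials, and two pointwise bounds show that it jumps at $\frac12,\frac23,\frac34,\dots$. We also show, without $L^2$ extension, that neither this function nor that of Guan and Li is equisingular to a function with generalized analytic singularities.
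\end{abstract}
\maketitle

\section{Introduction}

\subsection{Cluster points of jumping coefficients}
Let $\varphi$ be a plurisubharmonic function near the origin $o\in\mathbb{C}^n$. Its \emph{multiplier ideal} $\mathscr{I}(\varphi)_o$ consists of the holomorphic germs $f$ for which $|f|^2e^{-2\varphi}$ is integrable near $o$. Since $\varphi$ is locally bounded above, $\mathscr{I}(c\varphi)_o$ decreases as $c>0$ increases.

\begin{defn} (cf. \cite{ELSV}, \cite{Seo}).
A number $\xi>0$ is a \emph{jumping coefficient} of $\varphi$ at $o$ if $\mathscr{I}(\xi\varphi)_o\subsetneq\mathscr{I}(c\varphi)_o$ for all $c\in(0,\xi)$. We write $\mathrm{Jump}(\varphi;o)$ for the set of these numbers. As in \cite{GL}, a \emph{cluster point} of $\mathrm{Jump}(\varphi;o)$ is a jumping coefficient that is the limit of smaller ones.
\end{defn}

By the strong openness theorem \cite{GZ}, the jumping coefficients are the positive left endpoints of the maximal intervals on which $\mathscr{I}(c\varphi)_o$ is constant. That is how they are introduced in \cite{GL}; our arguments make no use of this description.

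When $\varphi$ has analytic singularities, a log resolution shows that there is no cluster point. Guan and Li \cite[Theorem 1.1]{GL} proved that for each $n\geq2$ some plurisubharmonic function on $\mathbb{C}^n$ has $1$ as a cluster point. Their function is
\begin{equation}\label{eq:GL}
\log|z_1|+\sum_{k=1}^{\infty}M^{-k}\log\Big(|z_1|+\Big|\frac{z_2}{k}\Big|^{M^{2k}}\Big),\qquad M\geq2.
\end{equation}
They combine an integral estimate with an argument on radicals of multiplier ideals, which rests on coherence and the Nullstellensatz.

Earlier, Ein, Lazarsfeld, Smith and Varolin \cite[Example 5.10]{ELSV} had attached to the hyperbola $(x-1)(y-1)=1$ a graded system of monomial ideals with jumping coefficients $ef/(e+f)$, where $e,f$ are positive integers. Kim and Seo \cite[Example 3.5]{KS} converted it into a plurisubharmonic example, using Boucksom's theorem that the asymptotic multiplier ideals of a graded system are the multiplier ideals of an associated function. They also determined the cluster points of all toric plurisubharmonic functions in dimension two, and Seo \cite{Seo} did so in every dimension. These classifications rely on the description of toric multiplier ideals by Newton convex bodies, due to Guenancia \cite{Gue} and Rashkovskii \cite{Ra}, which extends Howald's theorem \cite{How}.

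We will prove the theorem of Guan and Li, in the following explicit form, directly from the definitions.

\begin{thm}\label{cluster}
Let $n\geq2$. The function
\begin{equation}\label{eq:phi}
\varphi(z)=\sup_{k\geq1}\Big(1+\frac1k\Big)\log\Big|\frac{z_1z_2^k}{k!}\Big|,
\end{equation}
where $k$ runs over the positive integers, is plurisubharmonic on $\mathbb{C}^n$. For every integer $m\geq1$ and every $c>0$,
\begin{equation}\label{eq:threshold}
z_2^{m-1}\in\mathscr{I}(c\varphi)_o\quad\Longleftrightarrow\quad c<\frac{m}{m+1}.
\end{equation}
In particular, $1$ is a cluster point of $\mathrm{Jump}(\varphi;o)$.
\end{thm}

One implication in \eqref{eq:threshold} comes from keeping the single term $k=m$ of the supremum. The other comes from the inequality $(m-k)^2\geq0$.

\begin{rem}
The geometry behind \eqref{eq:phi} belongs to \cite{ELSV}: the exponent vectors $(1+\frac1k,\,k+1)$ lie on their hyperbola, and $m/(m+1)$ is the case $e=1$, $f=m$ of their list. The function is a thinned-out version, with a supremum in place of a sum, of the Siu-type functions used in \cite{KS}. Estimating on polydiscs whose radii are powers of one parameter is also a familiar device, which underlies Kiselman's refined Lelong numbers \cite{Ki}. Our contribution is a formula, valid on all of $\mathbb{C}^n$, for which the verification needs no theory of multiplier ideals, valuations or convex bodies.
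\end{rem}

\subsection{The equisingular problem}
Two plurisubharmonic functions $\varphi_1,\varphi_2$ are \emph{equisingular} near $o$ if $e^{-2\varphi_1}-e^{-2\varphi_2}$ is integrable near $o$. Following \cite{GL}, a plurisubharmonic function has \emph{generalized analytic singularities} if, in some ball around each point, its restriction to every complex line has analytic singularities. Thus, in a coordinate $w$ centered at any point of such a line, the restriction is either identically $-\infty$ near $w=0$ or equal to $b\log|w|+O(1)$ for some $b\geq0$.

Guan and Li \cite[Theorem 1.3]{GL} showed that the function \eqref{eq:GL} is not equisingular to any function of this kind. Their proof uses Siu's decomposition theorem and the Ohsawa--Takegoshi extension theorem. The new example has the same property, and a one-variable argument covers both.

\begin{thm}\label{equisingular}
Let $\varphi$ be given by \eqref{eq:phi} or by \eqref{eq:GL}. Then no plurisubharmonic function $\varphi_A$ with generalized analytic singularities near $o$ is equisingular to $\varphi$ near $o$.
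\end{thm}

The idea of restricting to lines is taken from the proof of \cite[Theorem 1.2]{GL}. That theorem, on convex functions of a plurisubharmonic function, is independent of the example and is not treated here.

\section{A known result}

Apart from the plurisubharmonicity of $\log|f|$ for holomorphic $f$, the proof of Theorem \ref{cluster} needs only the following textbook fact.

\begin{lem}\label{sup}
If the supremum $u$ of a sequence of plurisubharmonic functions $u_k$ is upper semicontinuous and nowhere $+\infty$, then $u$ is plurisubharmonic.
\end{lem}

\begin{proof}
For any closed affine disc with center $a$ in the domain, $u_k(a)$ is at most the mean of $u_k$ over the boundary circle, hence at most the mean of $u$. Take the supremum over $k$.
\end{proof}

\section{Proof of main results}

\begin{proof}[\textbf{Proof of Theorem \ref{cluster}}]
The continuous functions $|z_1z_2^k/k!|^{1+1/k}$ tend to $0$ locally uniformly on $\mathbb{C}^n$, so their supremum $e^{\varphi}$ is finite and continuous. By Lemma \ref{sup}, $\varphi$ is plurisubharmonic.

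Fix $m$, write $c=\theta\,\frac{m}{m+1}$, and put $h=|z_2|^{2m-2}e^{-2c\varphi}$.

Suppose that $\theta<1$. The term $k=m$ of \eqref{eq:phi} gives $c\varphi\geq\theta\log|z_1z_2^m/m!|$, so
$$h\leq (m!)^{2\theta}\,|z_1|^{-2\theta}\,|z_2|^{2m(1-\theta)-2}.$$
Both exponents exceed $-2$, and therefore $h$ is locally integrable.

Suppose that $\theta\geq1$. Fix $r\in(0,1)$, and for $0<t<r$ let
$$P_t=\{|z_1|<t^{m^2},\ |z_2|<t,\ |z_j|<r\ \text{for } j\geq3\}.$$
On $P_t$ we have $|z_1z_2^k/k!|\leq t^{m^2+k}$. Since
$$\Big(1+\frac1k\Big)(m^2+k)=(m+1)^2+\frac{(m-k)^2}{k}\geq(m+1)^2$$
for every $k$, it follows that $\varphi\leq(m+1)^2\log t$ on $P_t$. As $c\geq\frac m{m+1}$, we get
$$\int_{P_t}h\,d\lambda_n\ \geq\ t^{-2m(m+1)}\int_{P_t}|z_2|^{2m-2}\,d\lambda_n\ =\ \frac{\pi^n r^{2n-4}}{m},$$
where $\lambda_n$ is Lebesgue measure. The right side does not depend on $t$, while the volume of $P_t$ tends to $0$ with $t$. Hence $h$ is not integrable on the polydisc of radius $r$, however small $r$ is. This proves \eqref{eq:threshold}.

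By \eqref{eq:threshold}, each $m/(m+1)$ is a jumping coefficient. So is their limit $1$: for any $c\in(0,1)$ and large $m$, the germ $z_2^{m-1}$ lies in $\mathscr{I}(c\varphi)_o$ but not in $\mathscr{I}(\varphi)_o$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{equisingular}}]
Assume that $e^{-2\varphi}-e^{-2\varphi_A}$ is integrable on a small polydisc around $o$. By Fubini's theorem, there is a point $z'=(z_2,\dots,z_n)$ close to $0$, with $0<|z_2|<1$, such that the functions $u(w)=\varphi(w,z')$ and $v(w)=\varphi_A(w,z')$ make $e^{-2u}-e^{-2v}$ integrable near $w=0$. We claim that
\begin{enumerate}
\item[(a)] $u(w)-\log|w|\to-\infty$ as $w\to0$;
\item[(b)] for each $\varepsilon>0$ there is a constant $C_\varepsilon$ with $u(w)\geq(1+\varepsilon)\log|w|-C_\varepsilon$ for $0<|w|<1$.
\end{enumerate}

For \eqref{eq:phi}, separating the terms $k\leq K$ from the terms $k>K$ gives
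$$u(w)-\log|w|\leq\max\{K^{-1}\log|w|,\,-\log K!\}$$
for every $K\geq1$ and $0<|w|<1$. This yields (a). Any single term with $1/k\leq\varepsilon$ yields (b).

For \eqref{eq:GL} and $|w|<1$, the $k$-th term of the series is at most $M^{-k}\log2$, and it decreases to $M^k\log|z_2/k|$ as $|w|\downarrow0$. These limits sum to $-\infty$, so monotone convergence gives (a). The first $K$ terms are bounded below, and the rest sum to at least $(\sum_{k>K}M^{-k})\log|w|$. Taking $K$ large gives (b).

Since $u$ is finite for $w\neq0$, the integrability of $e^{-2u}-e^{-2v}$ rules out $v\equiv-\infty$ near $0$. Thus $v=b\log|w|+O(1)$ for some $b\geq0$. As $w\to0$, we have $u-v\to-\infty$ by (a) if $b\leq1$, and $u-v\to+\infty$ by (b) if $b>1$. In either case, for small $w\neq0$,
$$|e^{-2u}-e^{-2v}|=e^{-2u}\,|1-e^{2(u-v)}|\geq\tfrac12e^{-2u}\geq\tfrac12|w|^{-2},$$
where the last step uses (a) again. This contradicts the integrability of $e^{-2u}-e^{-2v}$.
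\end{proof}

\end{document}
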